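\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\def\Ex{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\er{{\mathbb R}}
\def\ce{{\mathbb C}}
\def\te{{\mathbb T}}
\def\ind{{\mathbf 1}}
\def\ve{\varepsilon}
\def\de{\,\mathrm{d}}
\def\calk{{\mathcal K}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Sharp $L_p$-bounds for combinations of products\\
of independent and of lacunary factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Normalized products of i.i.d.\ random variables with nondegenerate moduli are known to span
$l_p$ in $L_p$. We find both optimal constants in the vector-valued form of this statement, up
to factors depending only on $p$, for every distribution and every $p>0$. For factors with
different distributions we give a necessary and sufficient condition.

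We also prove the two-sided estimate for Riesz products, for all $p>0$ and every lacunarity
ratio $q>2$, and show that it fails for $q=2$ when $p\leq 1/2$. Together with further results
on small ratios, this answers two questions of Bonami, Lata{\l}a, Nayar and Tkocz.
\end{abstract}

\section{Introduction and Main Results}

Fix $p>0$ and consider independent real r.v.'s $X_1,X_2,\ldots$, scaled so that
$\Ex|X_i|^p=1$. Put $R_0:=1$ and $R_i:=X_1\cdots X_i$. We study the inequalities
\begin{equation}
\label{main}
c\sum_{i=0}^n\|v_i\|^p\leq \Ex\Big\|\sum_{i=0}^nv_iR_i\Big\|^p\leq C\sum_{i=0}^n\|v_i\|^p,
\end{equation}
which are required to hold for all $n$ and all vectors $v_0,\ldots,v_n$ in every normed space.
Suppose that the $X_i$ are copies of a r.v.\ $X$ with nondegenerate modulus. Answering a
question of Wojciechowski, Lata{\l}a \cite{La} proved \eqref{main} for $p=1$ and $X\geq0$.
Damek, Lata{\l}a, Nayar and Tkocz \cite{DLNT} proved it for all $p>0$ and all such $X$.

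Our first result identifies the best constants $c=c_{p,X}$ and $C=C_{p,X}$. Let $M$ be any
median of $X$ and let $V^*$ be the nonincreasing rearrangement on $(0,1)$ of $V:=|X-M|^p$. Set
\[
h(X):=1-\Ex|X|^{p/2},\qquad \Delta(X):=\int_0^{h(X)}V^*(u)\de u.
\]

\begin{thm}
\label{thm_iid}
Let $p>0$, $\Ex|X|^p=1$ and let $|X|$ be nondegenerate. Then
\[
2^{-14}4^{-p}\Delta(X)\leq c_{p,X}\leq 60\,\Delta(X).
\]
Moreover $C_{p,X}=1$ for $p\leq 1$, while for $p>1$,
\[
2^{1-p}(2e)^{-2p-2}h(X)^{1-p}\leq C_{p,X}\leq (2p)^{p-1}h(X)^{1-p}.
\]
\end{thm}

\noindent
{\bf Remark.} Let $X$ be proportional to a variable taking the values $1\pm\ve$ with equal
probabilities, and let $\ve\to0$. Then $c_{p,X}$ has order $\ve^{p+2}$. The constant obtained
in \cite{DLNT} has order $\ve^{5}/\log(1/\ve)$ for $p\leq1$ and $\ve^{3p+2}/\log(1/\ve)$ for
$p>1$. Optimality refers here to the class of all normed spaces; in a particular space the
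constants may be better.

\medskip

Factors with different distributions are treated in \cite{La,DLNT} under several simultaneous
hypotheses, including a uniform truncation condition. It turns out that the bound on
$\Ex|X_i|^{p/2}$, which is implied by those hypotheses, is enough on its own. We can also say
exactly when \eqref{main} holds.

\begin{thm}
\label{thm_noniid}
Let $p>0$ and let $X_1,X_2,\ldots$ be independent with $\Ex|X_i|^p=1$.

{\rm (a)} If $h(X_i)\geq h>0$ for all $i$, then \eqref{main} holds with
\[
c=c(p)h^{1+p/2}\quad\mbox{and}\quad C=(2p/h)^{(p-1)_+},
\]
where $c(p)>0$ depends only on $p$.

{\rm (b)} The lower bound in \eqref{main} holds with some $c>0$ if and only if
\begin{equation}
\label{iff}
\inf_{i\geq1}\inf_{a\in\er}\Ex|X_i-a|^p>0\quad\mbox{and}\quad
\exists_{L\geq1}\ \sup_{k\geq0}\prod_{i=k+1}^{k+L}\Ex|X_i|^{p/2}<1.
\end{equation}
In that case the upper bound holds with some $C<\infty$ as well.
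\end{thm}

By Theorem \ref{thm_iid} and the example above, both powers of $h$ in (a) are optimal.

\medskip

We now drop independence. Let $m$ denote the Haar probability measure on
$\te=\er/2\pi{\mathbb Z}$, and for positive integers $n_1<n_2<\ldots$ consider the Riesz products
\[
\bar R_0:=1,\qquad \bar R_k(t):=\prod_{j=1}^k(1+\cos n_jt).
\]
We call $q>1$ \emph{admissible for $p$} if there are $0<c\leq C<\infty$, depending only on $p$
and $q$, such that
\begin{equation}
\label{riesz}
c\sum_{k=0}^n\|v_k\|^p\int\bar R_k^p\de m\leq\int\Big\|\sum_{k=0}^nv_k\bar R_k\Big\|^p\de m
\leq C\sum_{k=0}^n\|v_k\|^p\int\bar R_k^p\de m
\end{equation}
for all vectors $v_0,\ldots,v_n$ in any normed space, whenever $n_{j+1}/n_j\geq q$ for all $j$.

In \cite{DLNT}, \eqref{riesz} was deduced from \eqref{main} for $p\geq1$, scalar coefficients
and $\sum n_j/n_{j+1}<\infty$, with constants depending on $(n_j)$. The strongest result known
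to us is due to Bonami, Lata{\l}a, Nayar and Tkocz \cite{BLNT}: the ratio $3$ is admissible for
$p=1$, and every $p>1$ has some admissible ratio $d_p$. Their $d_p$ tends to infinity as
$p\to1^+$. They asked whether $d_p$ can be taken independent of $p$, and whether its best value
increases with $p$. The answers are yes and no, respectively.

\begin{thm}
\label{thm_riesz}
The ratio $q$ is admissible for $p$ in each of the following cases:
\[
{\rm (A)}\quad p>0\mbox{ and }q>2;\qquad\qquad {\rm (B)}\quad p\in\{2,3,\ldots\}\mbox{ and }q>1.
\]
\end{thm}

\begin{thm}
\label{thm_counter}
The ratio $q$ is not admissible for $p$, even for real coefficients, if $p\leq1/2$ and $q=2$,
or if $p$ is not an integer and $q<\sqrt2$.
\end{thm}

\noindent
{\bf Remark.} Let $d(p)$ be the infimum of the admissible ratios. Then $d(p)\leq2$ for all
$p>0$, with equality for $p\leq1/2$. Also $d(p)=1$ for $p=2,3,\ldots$, whereas
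$d(p)\geq\sqrt2$ for noninteger $p$. We do not determine $d(1)$, nor $d(p)$ for noninteger
$p>1/2$. The lower constant in Theorem \ref{thm_riesz} comes from a compactness argument and
is not explicit.

\medskip

The lower bounds in \cite{La,DLNT}, and for $p>1$ in \cite{BLNT}, are proved by induction on
$n$. We instead recover the coefficients on events of bounded overlap, the $k$-th of which says
roughly that the $k$-th normalized product is the largest one. Several ingredients are borrowed.
The decay of moments of order $p/2$ and conditioning on a single factor are used in
\cite{La,DLNT}; the former goes back to Kakutani \cite{Kak}. Changing the measure up to the
maximum of a random walk is familiar from the study of perpetuities, see \cite{ESZ}. From
\cite{BLNT} we take the ideas of looking near the zeros of a factor, of using positivity of
Fourier coefficients, and of building examples from widely separated pairs of frequencies. Our
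passage to a limit is in the spirit of the method of limit operators \cite{RRS}.

Section \ref{sec:lower} contains the lower bounds for independent factors. In Section
\ref{sec:upper} we prove the upper bounds and the converse statements, which completes the
proofs of Theorems \ref{thm_iid} and \ref{thm_noniid}. Theorem \ref{thm_riesz} is proved in
Sections \ref{sec:rupper} and \ref{sec:rlower}, and Theorem \ref{thm_counter} in Section
\ref{sec:counter}.

\section{Lower bound for independent factors}
\label{sec:lower}

We need two lemmas about a single r.v.\ $X$ with $\Ex|X|^p=1$ and $h=h(X)>0$. Choose $\tau\geq0$
with $\Pr(V>\tau)\leq h\leq\Pr(V\geq\tau)$, and $\theta\in[0,1]$ such that
$\xi:=\ind_{\{V>\tau\}}+\theta\ind_{\{V=\tau\}}$ has mean $h$. Then
\begin{equation}
\label{delta}
\Delta:=\Delta(X)=\Ex\xi V=h\tau+\Ex(V-\tau)_+\geq h\max\{\tau,\Ex V\}.
\end{equation}

\begin{lem}
\label{lem:weight}
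The function $g:=(1+\xi/h)/7$ of $X$ satisfies $0\leq g\leq1/h$, $\Ex g\leq1$, $\Ex g|X|^p\leq1$ and
\[
\Ex g|X-a|^p\geq\frac{\Delta}{14\cdot2^ph}\quad\mbox{for all }a\in\er.
\]
\end{lem}

\begin{proof}
The first two claims are clear. The third follows from
\[
\Ex\xi|X|^p\leq2\Ex\xi+2\Ex(|X|^{p/2}-1)^2=6h.
\]
Since $M$ is a median, $|X-a|\geq|M-a|$ with probability at least $1/2$, so
$|M-a|^p\leq2\Ex|X-a|^p$. Therefore
\[
\frac\Delta h\leq2^p\Big(\frac1h\Ex\xi|X-a|^p+|M-a|^p\Big)\leq14\cdot2^p\,\Ex g|X-a|^p.\qedhere
\]
\end{proof}

\begin{lem}
\label{lem:delta}
We have $\Delta\geq c(p)h^{1+p/2}$, where $c(p)>0$ depends only on $p$.
\end{lem}

\begin{proof}
Write $\Delta=\ve^ph^{1+p/2}$. By \eqref{delta}, $\tau^{2/p}\leq\ve^2h$ and $\Ex V\leq\ve^p$.
We may assume that $\ve<1$ is so small, in terms of $p$, that the last bound and $\Ex|X|^p=1$
force $1/2\leq|M|\leq2$. Then $(|x|^{p/2}-|M|^{p/2})^2$ is at most $C(p)(x-M)^2$ for
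$|x-M|\leq1$, and at most $C(p)|x-M|^p$ otherwise. Distinguishing whether $|X-M|\leq\sqrt\ve$
or not, we get
\[
(|X|^{p/2}-|M|^{p/2})^2\leq C(p)\big(\tau^{2/p}+\ve\ind_{\{V>\tau\}}+\ve^{-p/2}V\big).
\]
The mean of the left-hand side is at least $\mathrm{Var}(|X|^{p/2})=h(2-h)\geq h$. Hence
$1\leq C(p)(\ve^2+\ve+\ve^{p/2})$, which bounds $\ve$ from below.
\end{proof}

For $1\leq j<k$ put $Y_{j,k}:=\prod_{j<i<k}|X_i|^{p/2}$, an empty product being $1$. All the
lower bounds for independent factors come from the next statement.

\begin{prop}
\label{prop:lower}
Let $X_1,X_2,\ldots$ be independent with $\Ex|X_i|^p=1$, and let $H\geq1$, $d>0$. Assume that
for every $k\geq1$,
\[
\sum_{1\leq j<k}\Ex Y_{j,k}\leq H,\qquad\sum_{j>k}\Ex Y_{k,j}\leq H,
\]
and that there is a function $g_k$ of $X_k$ such that
\[
0\leq g_k\leq H,\quad\Ex g_k\leq1,\quad\Ex g_k|X_k|^p\leq1,\quad
\inf_{a\in\er}\Ex g_k|X_k-a|^p\geq d.
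\]
Then the lower bound in \eqref{main} holds with $c=d/(900\cdot2^pH)$.
\end{prop}

\begin{proof}
For $1\leq k\leq n$ define the events
\[
A_k:=\Big\{R_{k-1}\neq0,\ \sum_{1\leq j<k}\frac{g_j}{Y_{j,k}}\leq2H\Big\},\qquad
B_k:=\Big\{\sum_{k<j\leq n}g_jY_{k,j}\leq8H\Big\}.
\]
The first depends on $(X_i)_{i<k}$ and the second on $(X_i)_{i>k}$. For $j<k$,
\[
\Ex|R_{k-1}|^p\frac{g_j}{Y_{j,k}}\ind_{\{R_{k-1}\neq0\}}
=\Ex g_j|X_j|^p\cdot\Ex Y_{j,k}\leq\Ex Y_{j,k}.
\]
Markov's inequality, for the probability measures $|R_{k-1}|^p\de\Pr$ and $\Pr$ respectively, gives
\begin{equation}
\label{AB}
\Ex|R_{k-1}|^p\ind_{A_k}\geq\frac12,\qquad\Pr(B_k)\geq\frac78.
\end{equation}

Let $\psi_k:=g_k\ind_{A_k\cap B_k}$ and $\Sigma:=\sum_{k=1}^n\psi_k$. Since $2\leq y+1/y$ for
$y>0$, we have pointwise
\[
\Sigma^2\leq\sum_k\psi_k^2+\sum_j\psi_j\sum_{j<k\leq n}g_kY_{j,k}
+\sum_{k\colon\psi_k>0}\psi_k\sum_{j<k}\frac{g_j}{Y_{j,k}}\leq(H+8H+2H)\Sigma.
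\]
Thus $\Sigma\leq11H$.

Set $T_k:=\sum_{i=k}^nv_iX_{k+1}\cdots X_i$ for $0\leq k\leq n$ and $T_{n+1}:=0$. Choose
$t_k\geq0$ with
\[
\Pr(\|T_k\|^p>t_k)\leq\frac14\leq\Pr(\|T_k\|^p\geq t_k).
\]
Our sum is $T_0=\sum_{i<k}v_iR_i+X_kR_{k-1}T_k$. For any vectors $u,w$, a real functional
norming $w$ shows that $\Ex g_k\|u+X_kw\|^p\geq d\|w\|^p$. Integrating first with respect to
$X_k$ and using \eqref{AB}, we obtain for $1\leq k\leq n$,
\[
\Ex\psi_k\|T_0\|^p\geq d\,\Ex|R_{k-1}|^p\ind_{A_k}\cdot\Ex\|T_k\|^p\ind_{B_k}\geq\frac d{16}t_k.
\]
Also $t_0\leq4\Ex\|T_0\|^p$ and $d\leq1\leq H$. Summing over $k$ and using $\Sigma\leq11H$ we get
\[
\sum_{k=0}^nt_k\leq\frac{180H}d\,\Ex\|T_0\|^p.
\]

Finally, $v_k=T_k-X_{k+1}T_{k+1}$. The inequalities $\|T_k\|^p\leq t_k$,
$\|T_{k+1}\|^p\leq t_{k+1}$ and $|X_{k+1}|^p\leq4$ hold simultaneously with probability at least
$1/4$. Hence $\|v_k\|^p\leq2^p(t_k+4t_{k+1})$, and as $t_{n+1}=0$,
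$\sum_k\|v_k\|^p\leq5\cdot2^p\sum_{k=0}^nt_k$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm_iid} and \ref{thm_noniid}]
If $h(X_i)\geq h$ for all $i$, Proposition \ref{prop:lower} applies with $H=1/h$ and the weights
of Lemma \ref{lem:weight}. It gives \eqref{main} with
\[
c=2^{-14}4^{-p}\,h\inf_i\frac{\Delta(X_i)}{h(X_i)}.
\]
This is the lower estimate of $c_{p,X}$ in Theorem \ref{thm_iid}, and with Lemma \ref{lem:delta}
it yields the value of $c$ in Theorem \ref{thm_noniid}(a). Under \eqref{iff}, $\Ex Y_{j,k}$
decays geometrically in $k-j$, uniformly in $j$, so we may take $g_k=1$.
\end{proof}

\section{Upper bounds and optimality}
\label{sec:upper}

For $p\leq1$ the upper bounds in \eqref{main} and \eqref{riesz} hold with $C=1$ by
subadditivity of $x^p$, and the case $n=0$ shows that this is best possible. For $p>1$ we use an
estimate which needs no independence.

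\begin{prop}
\label{prop:upper}
Let $p>1$, $r:=\max\{1,p-1\}$, and let $f_0,\ldots,f_n$ be nonnegative r.v.'s such that
$\Ex f_i^p=1$ and $\sum_j(\Ex(f_if_j)^{p/2})^{1/r}\leq K$ for all $i$. Then
\[
\Ex\Big\|\sum_iv_if_i\Big\|^p\leq K^{p-1}\sum_i\|v_i\|^p.
\]
\end{prop}

\begin{proof}
Let $s:=p/(2r)$. Jensen's inequality with the weights $f_i^s/\sum_jf_j^s$ gives
\[
\Big(\sum_i\|v_i\|f_i\Big)^p\leq\sum_{i\colon f_i>0}\|v_i\|^pf_i^p\Big(\sum_j(f_j/f_i)^s\Big)^{p-1}.
\]
The norm of $(f_j/f_i)^s$ in $L_r(f_i^p\de\Pr)$ equals $(\Ex(f_if_j)^{p/2})^{1/r}$, so the inner
sum has norm at most $K$ there. As $p-1\leq r$, the assertion follows.
\end{proof}

\begin{proof}[End of the proof of Theorems \ref{thm_iid} and \ref{thm_noniid}]
Write $\lambda_i:=\Ex|X_i|^{p/2}\in(0,1]$, so that
$\Ex|R_iR_j|^{p/2}=\lambda_{i+1}\cdots\lambda_j$ for $i\leq j$. Under \eqref{iff},
Proposition \ref{prop:upper} applies to $f_i=|R_i|$ and the scalars $\|v_i\|$, with $K$
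independent of $n$. If $\lambda_i\leq1-h$ for all $i$, then $(1-h)^{1/r}\leq1-h/r$ allows us to
take $K=2r/h\leq2p/h$. This proves all the upper bounds in \eqref{main}.

For the converse statements note that
$(|R_i|^{p/2}/(\lambda_{k+1}\cdots\lambda_i))_{i\geq k}$ is a martingale. By Doob's inequality,
\begin{equation}
\label{doob}
\Ex\max_{k\leq i\leq k+L}|R_i|^p\leq4(\lambda_{k+1}\cdots\lambda_{k+L})^{-2}.
\end{equation}
Suppose the lower bound in \eqref{main} holds. Applied to $R_i-aR_{i-1}$ it gives
$\Ex|X_i-a|^p\geq c$. Applied to the unit vectors of $l_\infty^{L+1}$ it shows that the
left-hand side of \eqref{doob} is at least $c(L+1)$. Taking $L$ large we get \eqref{iff}.

Now let the $X_i$ be copies of $X$, $h=h(X)$ and $n:=\lfloor1/h\rfloor$. Then $n\geq1/(2h)$ and
$(1-h)^{n-1}\geq1/e$. In $l_\infty^n$ consider
\[
S:=\sum_{i=1}^ne_i(R_i-MR_{i-1})=\sum_{i=1}^ne_iR_{i-1}(X_i-M).
\]
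The coefficients of $R_1,\ldots,R_n$ in $S$ have norms at least $1$. Hence by \eqref{doob},
\[
c_{p,X}n\leq\Ex\|S\|^p\leq\tau\,\Ex\max_{i<n}|R_i|^p+n\Ex(V-\tau)_+
\leq4e^2\tau+n\Ex(V-\tau)_+,
\]
and \eqref{delta} yields $c_{p,X}\leq8e^2\Delta(X)\leq60\Delta(X)$.

For $i<n$ we have $\Ex|R_i|^{p/2}\geq1/e$, so the Paley--Zygmund inequality gives
$\Pr(|R_i|^{p/2}\geq(2e)^{-1})\geq(2e)^{-2}$. Thus $\Ex|R_i|\geq(2e)^{-2-2/p}$. For $p>1$ the
unit vectors of $l_1^n$ now give
\[
C_{p,X}n\geq\Ex\Big(\sum_{i<n}|R_i|\Big)^p\geq n^p(2e)^{-2p-2},
\]
which is the remaining estimate.
\end{proof}

\section{Upper bound for Riesz products}
\label{sec:rupper}

In this section and the next we assume (A) or (B), and $n_{j+1}\geq qn_j$ for all $j$. The
letters $c,C$ denote positive constants depending only on $p$ and $q$, which may change from line
to line. We drop the bars and write
\[
X_j(t):=1+\cos n_jt,\quad R_{k,l}:=\prod_{j=k}^lX_j,\quad
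f_k:=\frac{R_k}{\|R_k\|_p},\quad \mathrm{d}\mu_k:=f_k^p\de m.
\]
Put $n_0:=n_1/q$; this number serves only as a scale. The degree of $f_k$ is
$N_k:=n_1+\ldots+n_k\leq\frac q{q-1}n_k$. We regard trigonometric polynomials as entire functions
and use the identity
\begin{equation}
\label{cosh}
|1+\cos(x+iy)|=\cosh y+\cos x,\qquad x,y\in\er.
\end{equation}

Let $\calk_k$ be the set of nonnegative trigonometric polynomials with integral $1$ and degree
less than $n_{k+1}$. It contains a Fej\'er kernel $\Phi_k$, which satisfies
$\Phi_k(x)\geq cn_{k+1}$ for $|x|\leq1/n_{k+1}$. The following is a version of Peetre's maximal
function \cite{Pe}:
\[
f_k^*(t):=\sup_{z\in\ce}|f_k(t+z)|\,e^{-N_k|\mathrm{Im}\,z|}(1+n_k|z|)^{-3/p}.
\]
Directly from the definition,
\begin{equation}
\label{slow}
f_k(t)\leq f_k^*(t)\leq(1+n_k|x|)^{3/p}f_k^*(t+x),\qquad t,x\in\er.
\end{equation}

\begin{lem}
\label{lem:max}
We have $\int(f_k^*)^p\de m\leq C$, and $(f_k^*)^p\leq CK$ for some $K\in\calk_k$. If $p$ is an
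integer and $g\geq0$ is a trigonometric polynomial with nonnegative Fourier coefficients, then
\begin{equation}
\label{posdef}
\int(f_k^*)^pg\de m\leq C\int f_k^pg\de m.
\end{equation}
\end{lem}

\begin{proof}
The function $|f_k|^p$ is subharmonic, and the weight in the definition of $f_k^*$ varies by a
bounded factor on discs of radius $1/n_k$. Hence, with $\mathrm{d}z$ denoting area,
\begin{equation}
\label{subh}
f_k^*(t)^p\leq Cn_k^2\int_\ce|f_k(t+z)|^pe^{-pN_k|\mathrm{Im}\,z|}(1+n_k|z|)^{-3}\de z.
\end{equation}
Now $e^{iN_kz}f_k(z)$ is a polynomial in $e^{iz}$, and the $L_p$-means of a polynomial over
circles centred at $0$ increase with the radius. Since also $|f_k(\bar z)|=|f_k(z)|$, we get
$\int|f_k(t+z)|^p\de m(t)\leq e^{pN_k|\mathrm{Im}\,z|}$. Integrating \eqref{subh} gives the first
claim. The second follows, because $(f_k^*)^p\leq C(f_k^*)^p*\Phi_k$ by \eqref{slow}.

If $p$ is an integer, \eqref{cosh} shows that the Fourier coefficients of
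$t\mapsto|f_k(t+z)|^p$ are in modulus at most $e^{pN_k|\mathrm{Im}\,z|}$ times those of $f_k^p$.
So \eqref{posdef} follows on integrating \eqref{subh} against $g$.
\end{proof}

The next lemma says that $R_{k+1,l}$ is typically not much larger than $2^{-(l-k)}$. It is a
standard type of exponential estimate for lacunary sums, cf.\ \cite{Ta}.

\begin{lem}
\label{lem:small}
Let $\sigma>1/2$. If $s>0$ is small enough in terms of $\sigma$ and $q$, then for $l\geq k\geq0$,
\[
\int R_{k+1,l}^sK\de m\leq\sigma^{s(l-k)}\quad\mbox{and}\quad
\frac1{|I|}\int_IR_{k+1,l}^s(t)\de t\leq C\sigma^{s(l-k)}
\]
for every $K\in\calk_k$ and every interval $I\subset\er$ of length $|I|\geq1/n_{k+1}$.
\end{lem}

\begin{proof}
Since $\int\log(1+\cos t)\de m=-\log2$, truncation from below and uniform approximation give a
real trigonometric polynomial $\psi\geq\log(1+\cos)$ with $\int\psi\de m<\log\sigma$. Let $d$ be
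its degree and take an integer $r\geq1$ with $q^r\geq d+1$. For small $s$,
\[
(1+\cos)^{rs}\leq u:=1+rs\psi+(rs\|\psi\|_\infty)^2\quad\mbox{and}\quad
\int u\de m\leq1+rs\log\sigma\leq\sigma^{rs}.
\]
Split $\{k+1,\ldots,l\}$ into residue classes modulo $r$. If $J$ is one of them, every nontrivial
combination $\sum_{j\in J}\ve_jn_j$ with integers $|\ve_j|\leq d$ has modulus at least $n_{k+1}$,
because $dn_j\leq n_{j+r}-n_j$. Therefore
\[
\int K(t)\prod_{j\in J}u(n_jt)\de m=\Big(\int u\de m\Big)^{|J|}\leq\sigma^{rs|J|}.
\]
H\"older's inequality over the $r$ classes gives the first estimate. For the second, cover $I$ by
at most $2n_{k+1}|I|$ intervals of length $1/n_{k+1}$ and use translates of $\Phi_k$.
\end{proof}

The norms $\|R_l\|_p$ decay strictly more slowly than $2^{-l}$, if they decay at all.

\begin{lem}
\label{lem:growth}
There is $\rho=\rho(p,q)\in[1,2)$ such that $\|R_k\|_p\leq C\rho^{l-k}\|R_l\|_p$ for $l\geq k\geq0$.
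\end{lem}

\begin{proof}
In case (B), $R_k^p$ and $X_{k+1}^p-1$ have nonnegative Fourier coefficients. So
$\|R_k\|_p\leq\|R_{k+1}\|_p$ and we take $\rho=1$.

Assume (A). We will use the function
\[
\phi(x):=\log(2+2\cos x)=\sum_{r\neq0}\frac{(-1)^{r+1}}{|r|}e^{irx},
\]
where the series converges in $L_2$. For $J:=\{k+1,\ldots,k+L\}$ put
\[
Z(t):=\sum_{j\in J}\phi(n_jt),\qquad D(t):=\sum_{j\in J}e^{-in_jt}.
\]
Then $\int e^{pZ}\de\mu_k=2^{pL}\|R_{k+L}\|_p^p/\|R_k\|_p^p$. We show that this is large for
large $L$.

\medskip\noindent
{\bf Step 1.} Let $\alpha:=\min\{p,1\}$. For $|x|\leq1/n_k$, Cauchy's estimate gives
$|f_k(t+x)-f_k(t)|\leq Cn_k|x|f_k^*(t)$, and so
$|f_k^p(t+x)-f_k^p(t)|\leq C(n_k|x|)^\alpha f_k^*(t)^p$. Taking $x=\pi/n$ and integrating we get
\begin{equation}
\label{decay}
|\widehat{\mu_k}(n)|\leq C(n_k/|n|)^\alpha,\qquad n\neq0
\end{equation}
(for $|n|<\pi n_k$ this is trivial). In particular
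\[
\Big|\int Z\de\mu_k\Big|\leq C\sum_{j\in J}2^{-\alpha(j-k)}\sum_{r\neq0}|r|^{-1-\alpha}\leq C.
\]

\medskip\noindent
{\bf Step 2.} For $j,l\in J$ we have
\[
\int\phi(n_jt)e^{-in_lt}\de\mu_k=\sum_{r\neq0}\widehat\phi(r)\widehat{\mu_k}(n_l-rn_j).
\]
Let $r_0$ be an integer nearest to $n_l/n_j$. If $l<j$, then $r_0=0$. If $l=j$, the term $r=r_0$
equals $1$. If $l>j$, then $r_0\geq\lfloor q^{l-j}\rfloor$ and this term has modulus at most
$1/\lfloor q^{l-j}\rfloor$. For $r\neq r_0$ we have $|n_l-rn_j|\geq n_j|r-r_0|/2$, so by
\eqref{decay} the other terms contribute at most
\[
C2^{-\alpha(j-k)}\sum_{r\neq0,r_0}|r|^{-1}|r-r_0|^{-\alpha}
\leq C2^{-\alpha(j-k)}(1+r_0)^{-\alpha/4}.
\]
Here we used $a^{-1}b^{-\alpha}\leq(ab)^{-\alpha/4}\min\{a,b\}^{-1-\alpha/2}$ with $a=|r|$,
$b=|r-r_0|$, and $ab\geq\max\{1,r_0/2\}$. These errors sum over $j,l\in J$ to at most
$C\sum_{j>k}(j-k)2^{-\alpha(j-k)}\leq C$. Hence
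\begin{equation}
\label{corr}
\Big|\int ZD\de\mu_k\Big|\geq\gamma L-C,\qquad
\gamma:=1-\sum_{j\geq1}\frac1{\lfloor q^j\rfloor},
\end{equation}
and $\gamma>0$ because $q>2$.

\medskip\noindent
{\bf Step 3.} By Lemma \ref{lem:max}, $f_k^p\leq CK$ with $K\in\calk_k$. Exponentials whose
frequencies differ by at least $n_{k+1}$ are orthonormal in $L_2(K\de m)$. As $q>2$, this applies
to the frequencies $n_j+n_l$ with $j\leq l$ in $J$, so $\|D\|_{L_4(\mu_k)}\leq C\sqrt L$. For each
fixed $v\geq0$ it also applies to the frequencies $rn_j$ with $j\in J$ and
$2^v\leq|r|<2^{v+1}$, so
\[
\|Z\|_{L_2(\mu_k)}\leq C\sum_{v\geq0}(2^{-v}L)^{1/2}\leq C\sqrt L.
\]
By H\"older's inequality,
\[
\Big|\int ZD\de\mu_k\Big|\leq\|Z\|_{L_1(\mu_k)}^{1/2}\|Z\|_{L_2(\mu_k)}^{1/2}\|D\|_{L_4(\mu_k)}
\leq CL^{3/4}\|Z\|_{L_1(\mu_k)}^{1/2}.
\]
With \eqref{corr} this gives $\|Z\|_{L_1(\mu_k)}\geq c\sqrt L$ for large $L$. In view of Step 1
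we can fix $L=L(p,q)\geq1/p$ such that for all $k$,
\[
\int e^{pZ}\de\mu_k\geq p\int Z_+\de\mu_k\geq c\sqrt L-C\geq2.
\]
Thus $\|R_k\|_p\leq\rho^L\|R_{k+L}\|_p$ with $\rho:=2^{1-1/(pL)}$. We iterate this until we reach
an index $l'\in[l,l+L)$, and then use $R_{l'}\leq2^LR_l$.
\end{proof}

From now on we fix $\sigma\in(1/2,1/\rho)$ and $s\leq\min\{1,p/2\}$ as in Lemma \ref{lem:small}.

\begin{lem}
\label{lem:overlap}
There is $\lambda=\lambda(p,q)<1$ such that $\int(f_k^*f_l)^{p/2}\de m\leq C\lambda^{l-k}$ for
$l\geq k\geq0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:growth}, $f_l\leq C\rho^{l-k}f_k^*R_{k+1,l}$. So Lemmas \ref{lem:max} and
\ref{lem:small} give
\[
\int(f_k^*)^{p-s}f_l^s\de m\leq C(\rho\sigma)^{s(l-k)}.
\]
It remains to apply H\"older's inequality to
$(f_k^*f_l)^{p/2}=((f_k^*)^{p-s}f_l^s)^\theta(f_l^p)^{1-\theta}$, where
$\theta=p/(2p-2s)\in(0,1]$.
\end{proof}

Since $f_k\leq f_k^*$, Lemma \ref{lem:overlap} and Proposition \ref{prop:upper} prove the upper
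bound in Theorem \ref{thm_riesz}.

\section{Lower bound for Riesz products}
\label{sec:rlower}

For $l>k$ write $f_l=f_kX_{k+1}u_{k,l}$, where $u_{k,l}:=R_{k+2,l}\|R_k\|_p/\|R_l\|_p$. Given
$\kappa>1$, we control the terms before and after the $k$-th one by
\[
P_k:=\sum_{j=0}^k\kappa^{k-j}f_j^*,\qquad Q_k:=\sum_{l>k}\kappa^{l-k}u_{k,l}.
\]
Put $\beta:=\log_q4<2$ in case (A) and $\beta:=2/3$ in case (B). If both cases apply, fix either one.

\begin{lem}
\label{lem:PQ}
One can choose $\kappa=\kappa(p,q)>1$ so that for all $k\geq0$:

{\rm (i)} $\int(P_k/f_k)^s\de\mu_k\leq C$;

{\rm (ii)} in case {\rm (A)}, if $0<\eta\leq1$ and $I$ is an interval of length $\eta/n_{k+1}$,
then $Q_k\leq C\eta^{-\beta}$ on a subset of $I$ of measure at least $|I|/2$;

{\rm (iii)} in case {\rm (B)}, $\int Q_k^{3/2}(f_k^*)^p\de m\leq C$.
\end{lem}

\begin{proof}
We show that each claim holds for all $\kappa$ close enough to $1$. By Jensen's inequality and
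Lemma \ref{lem:overlap}, $\int(f_j^*/f_k)^s\de\mu_k\leq C\lambda^{2s(k-j)/p}$ for $j\leq k$. As
$s\leq1$, this implies (i).

For (ii) let $\kappa\rho\sigma<1$, so that also $\kappa\rho<2$. Let $r\geq0$ be the least integer
with $q^r\geq1/\eta$. If $l\leq k+r+1$, then $R_{k+2,l}\leq2^r$. For larger $l$ we have
$R_{k+2,l}\leq2^rR_{k+r+2,l}$, and Lemma \ref{lem:small} applies to the last product since
$|I|\geq1/n_{k+r+2}$. By Lemma \ref{lem:growth},
\[
\frac1{|I|}\int_IQ_k^s\de t\leq C2^{rs}\Big(\sum_{j=1}^{r+1}2^{sj}
+2^{s(r+1)}\sum_{j\geq1}(\kappa\rho\sigma)^{sj}\Big)\leq C4^{rs}\leq C\eta^{-\beta s},
\]
and Markov's inequality gives (ii).

In case (B), \eqref{posdef} and the positivity of the Fourier coefficients of $X_{k+1}^p-1$ give
\[
\int u_{k,l}^p(f_k^*)^p\de m\leq C\|R_l\|_p^{-p}\int R_k^pR_{k+2,l}^p\de m\leq C.
\]
Since $\calk_k\subset\calk_{k+1}$, Lemmas \ref{lem:max}--\ref{lem:growth} give
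$\int u_{k,l}^s(f_k^*)^p\de m\leq C(\rho\sigma)^{s(l-k)}$. As $s<3/2<p$, H\"older's inequality
shows that the norm of $u_{k,l}$ in $L_{3/2}((f_k^*)^p\de m)$ decays geometrically in $l-k$.
Now (iii) follows from the triangle inequality.
\end{proof}

The main step is to show that the $k$-th term cannot be cancelled by the others. Cancellation
would force a rescaled limit of the sums $\sum_{j\leq k}a_jf_j$ to have more zeros than its growth
allows.

\begin{prop}
\label{prop:ball}
There is $\delta=\delta(p,q)>0$ with the following property. If $k\geq0$ and $(a_j)_{j\geq0}$ is a
finitely supported real sequence with $a_k=1$ and $|a_j|\leq\kappa^{|j-k|}$ for all $j$, then
\[
\mu_k\Big(\Big|\sum_ja_jf_j\Big|>\delta f_k\Big)>\delta.
\]
\end{prop}

\begin{proof}
Suppose not. Then for each $\nu=1,2,\ldots$ there are $(n_j)$, $k$ and $(a_j)$ as above for which
$E:=\{|\sum_ja_jf_j|>f_k/\nu\}$ satisfies $\mu_k(E)\leq1/\nu$. We suppress the dependence of these
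objects on $\nu$.

\medskip\noindent
{\bf Step 1. Rescaling.} For $g\geq0$ on $\te$ let
${\mathcal A}g(t):=\int_\er g(t+x/n_k)(1+|x|)^{-2}\de x$. Then
$\mu_k({\mathcal A}g>uf_k^p)\leq\frac2u\int g\de m$ for $u>0$. By this and Lemma \ref{lem:PQ},
there is $\Lambda$ independent of $\nu$ and a point $t=t_\nu$ such that $f_k(t)>0$,
\begin{equation}
\label{point}
P_k(t)\leq\Lambda f_k(t),\qquad{\mathcal A}(\ind_Ef_k^p)(t)\leq\frac\Lambda\nu f_k(t)^p,
\end{equation}
and, in case (B),
\begin{equation}
\label{pointB}
{\mathcal A}\big(Q_k^{3/2}(f_k^*)^p\big)(t)\leq\Lambda f_k(t)^p.
\end{equation}
Indeed, for large $\Lambda$ each of the three inequalities fails on a set of $\mu_k$-measure at
most $1/4$. Define entire functions
\[
F_\nu(z):=\sum_{j\leq k}a_j\frac{f_j(t+z/n_k)}{f_k(t)},\quad
G_\nu(z):=\frac{f_k(t+z/n_k)}{f_k(t)},\quad Y_\nu(z):=X_{k+1}(t+z/n_k).
\]
Let $\omega_{r,\nu}:=n_{k+1-r}/n_k$ for $0\leq r\leq k$ and $\omega_{r,\nu}:=0$ for $r>k$. Passing
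to a subsequence, we assume that $\omega_{r,\nu}\to\omega_r$ for each $r$, where
$\omega_0\in[q,\infty]$. Since $\omega_{r,\nu}\leq q^{1-r}$ for $r\geq1$,
\[
\frac{N_k}{n_k}\to\tau:=\sum_{r\geq1}\omega_r\leq\frac q{q-1}.
\]
By \eqref{point}, both $|F_\nu(z)|$ and $|G_\nu(z)|$ are at most
$\Lambda(1+|z|)^{3/p}\exp(N_k|\mathrm{Im}\,z|/n_k)$. By Montel's theorem we may assume that
$F_\nu\to F$ and $G_\nu\to G$ locally uniformly. Here $G(0)=1$ and
\begin{equation}
\label{type}
|F(z)|\leq\Lambda(1+|z|)^{3/p}e^{\tau|\mathrm{Im}\,z|}.
\end{equation}
We may also assume that $X_{k+1-r}(t+z/n_k)\to1+\cos(\omega_rz+\theta_r)$, with some real
$\theta_r$, whenever $0<\omega_r<\infty$.

\medskip\noindent
{\bf Step 2. $F$ is not identically zero.} For real $y$, \eqref{cosh} gives
\[
|X_j(t+iy/n_k)|\geq X_j(t)\quad\mbox{for all }j,\qquad
|X_k(t+iy/n_k)|\geq\frac{1+\cosh y}2X_k(t)\quad\mbox{if }k\geq1.
\]
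Thus $|G_\nu(iy)|\geq1$. For $j<k$ the quotient $f_j/f_k$ is a constant multiple of
$1/R_{j+1,k}$, so
\[
\Big|\frac{F_\nu(iy)}{G_\nu(iy)}-1\Big|\leq\frac2{1+\cosh y}\sum_{j<k}|a_j|\frac{f_j(t)}{f_k(t)}
\leq\frac{2\Lambda}{1+\cosh y}.
\]
Hence $|F(iy)|\geq1/2$ for large $y$.

\medskip\noindent
{\bf Step 3. Points where $F_\nu$ is small.} Fix a compact interval $J$ and $c_0>0$. We claim that
there is $C_0$ with the following property. Let $0<\eta\leq1$ and, for large $\nu$, let
$U_\nu\subset J$ be a union of disjoint intervals of length $\eta/\omega_{0,\nu}$ with
$|U_\nu|\geq c_0\eta$. Then for large $\nu$ there is $x_\nu\in U_\nu$ such that
\begin{equation}
\label{smallF}
|F_\nu(x_\nu)|\leq G_\nu(x_\nu)\big(\nu^{-1}+C_0\eta^{-\beta}Y_\nu(x_\nu)\big).
\end{equation}

Let $E_\nu:=\{x\in\er\colon t+x/n_k\in E\}$ and $\tilde Q_\nu(x):=Q_k(t+x/n_k)$. Outside $E_\nu$
we have $|F_\nu|\leq G_\nu(\nu^{-1}+Y_\nu\tilde Q_\nu)$. By \eqref{point},
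$\int_{E_\nu\cap J}G_\nu^p\de x\to0$. As $G$ has finitely many zeros in $J$, it follows that
$|E_\nu\cap J|\to0$. So it suffices to show that $\tilde Q_\nu\leq C_0\eta^{-\beta}$ on at least
half of $U_\nu$. In case (A) this is Lemma \ref{lem:PQ}(ii). In case (B), \eqref{slow} and
\eqref{pointB} give $\int_\er\tilde Q_\nu^{3/2}(1+|x|)^{-5}\de x\leq\Lambda$. Hence
$|\{x\in J\colon\tilde Q_\nu>C_0\eta^{-2/3}\}|\leq c_0\eta/2$ if $C_0$ is large in terms of $J$,
$c_0$ and $\Lambda$. The claim is proved.

\medskip\noindent
{\bf Step 4. The case $\omega_0=\infty$.} By Step 2 there is a nondegenerate compact interval $J$
with $\min_J|F|>0$. Let $U_\nu$ be the union of those intervals of length $\eta/\omega_{0,\nu}$
centred at zeros of $Y_\nu$ which lie in $J$. Then $|U_\nu|\to\eta|J|/(2\pi)$ and
$Y_\nu\leq\eta^2$ on $U_\nu$. Letting $\nu\to\infty$ in \eqref{smallF} we get
$\min_J|F|\leq C_0\eta^{2-\beta}\max_JG$, which is false for small $\eta$.

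\medskip\noindent
{\bf Step 5. The case $\omega_0<\infty$.} Now $Y_\nu\to Y$, where $Y(z)=1+\cos(\omega_0z+\theta_0)$.
Fix an integer $L\geq0$. For $x_0\in\er$ let $\ell(x_0)$ be the number of $r\in\{0,\ldots,L\}$
such that $\omega_r>0$ and $1+\cos(\omega_rx_0+\theta_r)=0$. Suppose that $\ell:=\ell(x_0)\geq1$.
Each of the $\ell$ corresponding factors of $G_\nu Y_\nu$ has a double zero tending to $x_0$. By
Hurwitz's theorem, $GY$ vanishes at $x_0$ to order at least $2\ell$.

Apply Step 3 with $J=[x_0,x_0+2]$ and
$U_\nu=[x_0+\eta/\omega_{0,\nu},x_0+2\eta/\omega_{0,\nu}]$. In the limit we obtain a point $x$ with
\[
\eta/\omega_0\leq x-x_0\leq2\eta/\omega_0\quad\mbox{and}\quad|F(x)|\leq C_1\eta^{2\ell-\beta},
\]
where $C_1$ does not depend on $\eta$. So the order of the zero of $F$ at $x_0$ is at least
$2\ell-\beta$. Being an integer, it is at least $2\ell-1\geq\ell$ in case (A) and at least
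$2\ell$ in case (B). Put $\chi:=1$ in case (A) and $\chi:=2$ in case (B). Summing over $x_0$, we
see that the number $\mathbf n(u)$ of zeros of $F$ in $\{|z|\leq u\}$, counted with multiplicity,
satisfies
\[
\mathbf n(u)\geq\chi\sum_{r=0}^L\Big(\frac{\omega_ru}\pi-1\Big).
\]
On the other hand, Jensen's formula, Step 2 and \eqref{type} give
\[
\int_1^R\frac{\mathbf n(u)}u\de u\leq\frac{2\tau}\pi R+O(\log R),\qquad R\to\infty.
\]
Hence $\chi\sum_{r=0}^L\omega_r\leq2\tau$, and as $L$ is arbitrary, $\chi(\omega_0+\tau)\leq2\tau$.
In case (B) this contradicts $\omega_0>0$. In case (A) it contradicts
$\omega_0\geq q>q/(q-1)\geq\tau$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm_riesz}]
Let $S:=\sum_{j=0}^nv_jR_j$ and $b_j:=\|v_j\|\|R_j\|_p$. We may assume that some $b_j$ is positive.
Call $k$ \emph{good} if $b_j\leq\kappa^{|j-k|}b_k$ for all $j$. Given $j$, an index $k$ maximizing
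$b_k\kappa^{-|j-k|}$ is good and satisfies $b_j\leq\kappa^{-|j-k|}b_k$. Therefore
\begin{equation}
\label{good}
\sum_jb_j^p\leq\sum_{k\ \mathrm{good}}b_k^p\sum_j\kappa^{-p|j-k|}\leq C\sum_{k\ \mathrm{good}}b_k^p.
\end{equation}
For a good $k$ take a real functional $\varphi$ of norm one with $\varphi(v_k)=\|v_k\|$.
Proposition \ref{prop:ball} with $a_j=\varphi(v_j)\|R_j\|_p/b_k$ gives
$\mu_k(\|S\|>\delta b_kf_k)>\delta$.

Let $\Omega_k:=\{\sum_{j=0}^nf_j^{p/2}\leq Hf_k^{p/2}\}$. By Lemma \ref{lem:overlap}, for a
suitable $H=H(p,q)$,
\[
\mu_k(\te\setminus\Omega_k)\leq\frac1H\sum_j\int(f_jf_k)^{p/2}\de m\leq\frac\delta2.
\]
Every point belongs to at most $H$ of the sets $\Omega_k$. Consequently
\[
H\int\|S\|^p\de m\geq\sum_{k\ \mathrm{good}}\int_{\Omega_k}\|S\|^p\de m
\geq\frac{\delta^{p+1}}2\sum_{k\ \mathrm{good}}b_k^p,
\]
and \eqref{good} completes the proof.
\end{proof}

\section{Counterexamples for small ratios}
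\label{sec:counter}

Both examples rest on the telescoping identity
\begin{equation}
\label{tele}
2^j\prod_{i=0}^{j-1}(1+\cos2^ix)=\frac{1-\cos2^jx}{1-\cos x}=:D_j(x).
\end{equation}
Telescoping, and the effect of shifting lacunary frequencies by $1$ (the Erd\H{o}s--Fortet
example), are classical sources of anomalies for lacunary sums, see \cite{Kac}.

\begin{proof}[Proof of Theorem \ref{thm_counter} for $p\leq1/2$]
Take $n_j=2^{j-1}$, so that $\bar R_j=2^{-j}D_j$. For $N<j\leq2N$ and $|x|\leq\pi$ we have
$D_j(x)\leq U(x):=\min\{\pi^2x^{-2},16^N\}$. The integrals $\int U^p\de m$ and
\[
\int D_j^p\de m=\int\Big|\frac{\sin2^{j-1}x}{\sin(x/2)}\Big|^{2p}\de m
\]
are both of order $1$ if $p<1/2$, and both of order $N$ if $p=1/2$. For independent random signs
$\ve_j$,
\[
\Ex\int\Big|\sum_{N<j\leq2N}\ve_jD_j\Big|^p\de m\leq N^{p/2}\int U^p\de m
\leq C(p)N^{p/2-1}\sum_{N<j\leq2N}\int D_j^p\de m.
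\]
So the lower bound in \eqref{riesz} fails, and no $q\leq2$ is admissible.
\end{proof}

For $p>1/2$ the peak of $D_j$ at $0$ spoils this example. A factor $1-\cos rx$ would remove the
peak, but it has the wrong sign. The next lemma lets us change that sign when $p$ is not an integer.

\begin{lem}
\label{lem:Psi}
Let $p>1/2$ be a noninteger, $g(x):=(1+\cos x)^p$, $b:=\lceil p\rceil+1$ and
$\Psi(t):=\int g(x)g(bx+t)\de m(x)$. Then $\Psi(\pi)>\Psi(0)>0$.
\end{lem}

\begin{proof}
Clearly $\Psi>0$. Comparing Fourier coefficients in $(1+e^{ix})g'=ip(e^{ix}-1)g$ we find
\[
\widehat g(j+1)=\frac{p-j}{p+j+1}\,\widehat g(j),\qquad j\geq0.
\]
Let $\ell:=\lceil p\rceil$. Then $|\widehat g(j)|$ decreases for $j\geq0$, $\widehat g(j)>0$ for
$0\leq j\leq\ell$, and $\widehat g(j)$ has sign $(-1)^{j-\ell}$ for $j\geq\ell$. In particular
$\widehat g(bj)<0$ for odd $j\geq1$. Since $g$ is even,
$\Psi(t)=\sum_j\widehat g(j)\widehat g(bj)e^{ijt}$, and so
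\[
\Psi(\pi)-\Psi(0)=4\sum_{j\geq1\ \mathrm{odd}}\widehat g(j)|\widehat g(bj)|.
\]
If $\ell$ is odd, all the terms are positive. If $\ell$ is even, then $p>1$ and
$|\widehat g(\ell+j+1)|\leq\frac{j+1}{j+4}|\widehat g(\ell+j)|$ for $j\geq0$. Hence
\[
\sum_{j\geq1}|\widehat g(\ell+j)|\leq\widehat g(1)\sum_{j\geq1}\frac6{(j+1)(j+2)(j+3)}
=\frac12\widehat g(1),
\]
and $\Psi(\pi)-\Psi(0)\geq2\widehat g(1)|\widehat g(b)|>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_counter} for noninteger $p>1/2$]
Suppose that \eqref{riesz} holds for real coefficients and all sequences with ratios at least $q$,
where $1<q<\sqrt2$, with constants $c,C$. Choose positive integers $a,r$ with
$2^aq<r<2^{a+1}/q$. For positive integers $A,B$ consider the frequencies
\[
2,4,\ldots,2^A;\quad l_1,\,bl_1+1;\ \ldots;\ l_B,\,bl_B+1;\quad
l,2l,\ldots,2^al,\ rl+1,\ 2^{a+1}l,2^{a+2}l,\ldots.
\]
All consecutive ratios are at least $q$, provided each of $l_1,\ldots,l_B,l$ is large enough in
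terms of the preceding choices. Let $W$ be the Riesz product of the frequencies preceding $l$, and put
\[
w_j(x,t):=(1+\cos(rx+t))D_j(x),\qquad j\geq a+2.
\]
By \eqref{tele}, the Riesz product ending with the frequency $2^{j-1}l$ equals $2^{-j}W(t)w_j(lt,t)$.

Fix a finitely supported real sequence $(y_j)_{j\geq a+2}$, and let $\Gamma$ be either of the
continuous functions
\[
\Big|\sum_jy_jw_j\Big|^p-c\sum_j|y_j|^pw_j^p,\qquad
C\sum_j|y_j|^pw_j^p-\Big|\sum_jy_jw_j\Big|^p
\]
on $\te^2$. By assumption, $\int W(t)^p\Gamma(lt,t)\de m(t)\geq0$. For any continuous $\Theta$ on
$\te^2$ we have $\int\Theta(nt,t)\de m(t)\to\iint\Theta\de m\de m$ as $n\to\infty$, as one checks on
characters. Let $l\to\infty$, and then successively $l_B\to\infty,\ldots,l_1\to\infty$. With
$\bar\Gamma(t):=\int\Gamma(x,t)\de m(x)$ we obtain
\[
\int D_A(2t)^p\,\Psi(t)^B\,\bar\Gamma(t)\de m(t)\geq0.
\]
The function $D_A(2t)^p=|\sin(2^At)/\sin t|^{2p}$ is $\pi$-periodic and is bounded, uniformly in
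$A$, outside any neighbourhood of $\{0,\pi\}$. Its integral tends to infinity because $p>1/2$. After
normalization it therefore converges weakly to $(\delta_0+\delta_\pi)/2$, and
\[
\Psi(0)^B\bar\Gamma(0)+\Psi(\pi)^B\bar\Gamma(\pi)\geq0.
\]
Letting $B\to\infty$ and using Lemma \ref{lem:Psi}, we get $\bar\Gamma(\pi)\geq0$.

This means that \eqref{riesz} holds, for real coefficients, with the Riesz products replaced by
\[
\tilde w_j(x):=w_j(x,\pi)=\frac{1-\cos rx}{1-\cos x}(1-\cos2^jx),\qquad j\geq a+2.
\]
But $\frac12(1-\cos rx)(1-\cos2^jx)\leq\tilde w_j(x)\leq2r^2$, so these functions are uniformly
bounded and have means at least $1/2$. For sums over $N$ indices it follows that
$\sum_j\int\tilde w_j^p\de m$ is of order $N$, while $\int(\sum_j\tilde w_j^2)^{p/2}\de m$ is of
order $N^{p/2}$. Averaging \eqref{riesz} over random signs and applying Khintchine's inequality
shows that these two quantities are comparable. This is impossible, since $p\neq2$.
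\end{proof}

\end{document}
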